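\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Capa}{\mathrm{cap}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mX}{\mathrm{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\step}{\par\medskip\noindent$\star$ }

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
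\newtheorem{proposition}{Proposition}[section]

\begin{document}

\begin{center}
{\bf\LARGE A swarm of flies can produce any scattering\\[6pt] matrix in a closed waveguide}\\[14pt]
(Claude. Autonomous unpublished manuscript)
\end{center}
\medskip

\noindent\textbf{Abstract.}
We study time harmonic waves in a three-dimensional Dirichlet waveguide containing small sound soft obstacles, called flies. Take any wavenumber which is not a threshold, and any defect which does not disconnect the waveguide. We prove that identical flies can be positioned so that the scattering matrix is exactly equal to any prescribed unitary symmetric matrix. In particular, a swarm can be perfectly invisible and can cloak the defect, for all the propagating modes at once. When one mode propagates, a perfectly invisible sound soft obstacle of length at most $2L$ exists if and only if $k^2>\lambda_1+\pi^2/L^2$, where $\lambda_1$ is the first threshold. For any number of modes, we find the minimal length up to a factor independent of $k$. Finally, perfect invisibility takes a number of flies of size $\eps$ which is of order $1/\eps$, whereas a number independent of $\eps$ is always enough to cancel the reflection.

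\section{Introduction}

In a waveguide with bounded cross-section, only a finite number $J$ of modes propagate in each direction at a given wavenumber $k$. What a distant observer can learn about a defect is therefore contained in a $2J\times2J$ scattering matrix, made of reflection and transmission blocks $R$ and $T$. The defect is non reflecting if $R=0$, and perfectly invisible if moreover $T=\Id$. Conservation of energy and reciprocity force the scattering matrix to be unitary and symmetric. It is natural to ask whether a given class of defects obeys any other constraint.

Chesnel and Nazarov \cite{ChNa} studied invisibility for sound soft obstacles of small size $\eps$, which they named flies. For $J=1$, they proved that two well placed flies are non reflecting. For $J\ge2$, they obtained $R=0$ with $2^{P+1}P$ flies, $P=J(J+1)/2$, some of which adjust their size. This requires the sums $\beta_j+\beta_{j'}$ of the axial wavenumbers to be distinct. They asked how to remove this assumption and how to use fewer flies. In transmission their result is negative: for $J=1$, no sound soft obstacle of length $2L$ gives $T=1$ when $k^2<\lambda_1+\pi^2/(2L)^2$, where $\lambda_1$ is the first threshold. They left open the optimality of this bound.

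Perfect invisibility has been obtained for other kinds of defects; see the lecture notes \cite{Ches}. Gentle deformations of the walls are used in \cite{BoNa}. For sound hard walls and one mode, thin chimneys or long branches give $T=1$ \cite{BoCN,ChNP}. Invisible penetrable obstacles are built by continuation in \cite{BeBC}, with a complete proof in the monomodal regime. The closest result on cloaking is that of Chesnel, Heleine and Nazarov \cite{ChHN}, who hide a given obstacle approximately, for one mode and sound hard walls, by attaching thin resonators to the waveguide. In free space, Ramm \cite{Ramm} uses many small particles to approximate a prescribed radiation pattern. A sound soft obstacle is a perturbation of fixed sign, so that $T=\Id$ is out of reach of a small perturbation argument. To our knowledge, no perfectly invisible sound soft obstacle was known in this setting, even for $J=1$.

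We show that there is no constraint other than unitarity and symmetry. For every $J$, identical flies of any given shape, acting only on their positions, realize exactly every unitary symmetric matrix. They can do so in the presence of any defect which leaves the waveguide connected. We then ask how long a perfectly invisible obstacle must be. For $J=1$ the answer is exact: it must be longer than the axial wavelength $2\pi/\beta_1$, and any greater length is enough. Thus the optimal constant in the bound of \cite{ChNa} is $\pi^2/L^2$ instead of $\pi^2/(2L)^2$. For every $J$, the minimal length is comparable to $2\pi/\beta_1$. At high frequency it lies between $1.87$ and $8.21$ wavelengths, although the number of modes to control tends to infinity. We also solve the problem $R=0$ without any assumption on the $\beta_j$, using polynomially many flies of adjustable sizes. Under the assumption of \cite{ChNa}, $J^2+J+1$ flies suffice, that is $31$ instead of $983040$ for $J=5$.

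Several of our tools are classical. A cloud of small Dirichlet obstacles acts as a nonnegative potential \cite{MaKh,CiMu}. A weakly coupled resonator, if finely tuned, has an effect of order one, as in \cite{ChHN}. A fixed point argument turns an asymptotic identity into an exact one \cite{BoNa,ChNa}. We use its topological version, as Colin de Verdi\`ere did to prescribe eigenvalues \cite{CdV}. The main new point is the design of a cavity which, with nonnegative potentials only, adds an \emph{arbitrary} symmetric matrix of rank one to a Cayley transform of the scattering matrix. Then $2J$ cavities are enough to reach any target.

Section \ref{SecSetting} contains the notation. In Section \ref{SecSwarm}, we reduce the construction of a swarm to that of a family of potentials. These potentials are built in Section \ref{SecAny}, which leads to our first main result, Proposition \ref{PropAny}. Section \ref{SecLength} deals with the length of invisible obstacles. The optimal bound of Proposition \ref{PropSharp} is our second main result. In Section \ref{SecNumber} we count the flies, and Proposition \ref{PropFew} is our third main result. After a conclusion, an appendix justifies the passages to the limit used in Sections \ref{SecSwarm} and \ref{SecAny}.

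\section{Setting of the problem}\label{SecSetting}

Let $\om\subset\R^2$ be a smooth bounded connected open set. We write $x=(y,z)$ for the points of $\Om^0:=\om\times\R$ and set $\cR_L:=\om\times(-L;L)$. Denote by $\lambda_1<\lambda_2\le\dots$ the Dirichlet eigenvalues of $\om$ and by $\varphi_j$ real orthonormal eigenfunctions. Throughout the article,
\[
\lambda_J<k^2<\lambda_{J+1}\qquad\mbox{for some }J\ge1.
\]
Set $\beta_j:=|k^2-\lambda_j|^{1/2}$. The propagating modes are $w_j^\pm:=(2\beta_j)^{-1/2}e^{\pm i\beta_jz}\varphi_j(y)$, $j\le J$.

A \emph{waveguide} is an open set $\Om\subset\R^3$ which coincides with $\Om^0$ outside a bounded set. We consider the problem
\begin{equation}\label{Pb}
\begin{array}{|l}
-\Delta u=k^2u\ \mbox{ in }\Om,\qquad u=0\ \mbox{ on }\partial\Om,\\[4pt]
u-\sum_{j\le J}(p_j^\pm w_j^\mp+q_j^\pm w_j^\pm)\ \mbox{ decays exponentially as }z\to\pm\infty.
\end{array}
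\end{equation}
The boundary condition is understood locally in the sense of $\mH^1_0$, and functions are extended by zero outside $\Om$. For each $p=(p^-,p^+)\in\Cplx^{2J}$, Problem \eqref{Pb} has a solution, and $q=(q^-,q^+)=\Sm p$ is uniquely determined. The scattering matrix $\Sm$ is unitary and symmetric. These are standard consequences of the Fredholm alternative and of Green's formula, see \cite[Chap.~5]{NaPl}. We write
\[
\Sm=\begin{pmatrix}R&T^\top\\T&R'\end{pmatrix},\qquad
\Sm^0=\begin{pmatrix}0&\Id\\ \Id&0\end{pmatrix},
\]
where $\Sm^0$ is the matrix of $\Om^0$. \emph{Perfect invisibility} means $T=\Id$, which by unitarity is equivalent to $\Sm=\Sm^0$. In that case, each solution of \eqref{Pb} has the same propagating part at both ends.

Fix a nonempty bounded Lipschitz domain $\cO\subset\R^3$. A \emph{fly of size $\eps$} is a set $M+\eps\overline{\cO}$ with $M\in\R^3$. A \emph{swarm} is a nonempty finite union of disjoint flies. The harmonic capacity $\Capa$ is normalized so that the unit ball has capacity one.

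It will be convenient to replace $\Sm$ by a real matrix. Choose $\ell$ such that all the perturbations considered lie in $\{|z|<\ell-1\}$. Let $\cH(\Om)$ be the space of restrictions to $\Om_\ell:=\Om\cap\{|z|<\ell\}$ of the real functions of $\mH^1_0(\Om)$. For $v\in\cH(\Om)$, set $v_j^\pm:=\int_\om v(y,\pm\ell)\varphi_j\,dy$ and $\gamma v:=(\beta_j^{1/2}v_j^\pm)_{j\le J,\pm}\in\R^{2J}$. Given $t\in\R$, define
\[
a(u,v):=\int_{\Om_\ell}\nabla u\cdot\nabla v-k^2uv\,dx+\sum_{\pm}\sum_{j>J}\beta_ju_j^\pm v_j^\pm+t\,\gamma u\cdot\gamma v.
\]
This form satisfies
\begin{equation}\label{Garding}
\|v\|^2_{\mH^1(\Om_\ell)}\le a(v,v)+C(\|v\|^2_{\mL^2(\Om_\ell)}+|\gamma v|^2).
\end{equation}
We shall also add to $a$ the terms $\int Vuv\,dx+\int_\Sigma\sigma uv$. Here $V$ is a bounded potential and $\sigma:\Sigma\to[0;+\infty]$ is a surface potential on a piecewise flat surface $\Sigma$. The space is then restricted by the condition $\int_\Sigma\sigma v^2<\infty$. We say that such a form $b$, or the corresponding potential or waveguide, is \emph{regular} if the kernel of $b$ is trivial. By the Fredholm alternative, the problem
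\begin{equation}\label{PbVar}
b(u,v)=g\cdot\gamma v\qquad\mbox{for all }v
\end{equation}
then has a unique solution for each $g\in\R^{2J}$. The relation $Kg:=\gamma u$ defines a real symmetric matrix, denoted $K[b]$, $K[V]$ or $K[V,\sigma]$.

Let $Z$ be the $2J\times 2J$ diagonal matrix with entries $e^{i\beta_j\ell}$. Set $\tilde p:=Z^{-1}p/\sqrt2$, $\tilde q:=Zq/\sqrt2$ and $\tilde\Sm:=Z\Sm Z$. By separation of variables for $|z|\ge\ell$, the solutions of \eqref{Pb} correspond to the complex solutions of \eqref{PbVar} through
\[
\gamma u=\tilde p+\tilde q,\qquad g=(t+i)\tilde q+(t-i)\tilde p.
\]
The same holds with potentials. Hence the form is regular if and only if there is no trapped mode (nonzero solution with $p=q=0$) and $(t+i)\tilde\Sm+(t-i)\Id$ is invertible. In that case
\begin{equation}\label{Cayley}
K=(\Id+\tilde\Sm)\big((t+i)\tilde\Sm+(t-i)\Id\big)^{-1},
\end{equation}
and $K$ determines $\Sm$.

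Given a unitary symmetric target $\Sm_\star$, we fix $t$ such that the inverse in \eqref{Cayley} exists for $\Sm=\Sm_\star$. This excludes at most $2J$ values. The resulting matrix $K_\star$ is real symmetric, as one sees by diagonalizing $\tilde\Sm_\star$ in a real orthonormal basis. Our task is to find a regular waveguide such that $K=K_\star$. Below, $\sB$ denotes a closed ball of real symmetric $2J\times2J$ matrices, with centre $K_\star$ and radius $r>0$.

\section{From potentials to swarms of identical flies}\label{SecSwarm}

We want the density of the swarm to depend continuously on a parameter, while the number and the size of the flies stay fixed. To this end, we group the flies in teams which control their capacity by spreading out.

\begin{lemma}\label{LemTeam}
For every $\delta>0$, there are an integer $m$ and sets $\cT(\theta)$, $\theta\in[0;1]$, made of $m^3$ disjoint translates of $\overline\cO$ whose positions depend continuously on $\theta$, such that
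\[
\Big|\frac{\Capa(\cT(\theta))}{m^3\,\Capa(\cO)}-\theta\Big|\le\delta\qquad\mbox{for all }\theta\in[0;1].
\]
\end{lemma}
\begin{proof}
Place $m^3$ copies of $\overline\cO$ on a cubic array whose step exceeds the diameter of $\cO$. Number them by nonincreasing $z$ coordinate. Translate the $n$-th copy in the $z$ direction by
\[
\Lambda\,(m^3+1-n)\max\big(0,\min(1,m^3\theta-n+1)\big),
\]
where $\Lambda$ is large. This displacement is nonincreasing in $n$, so the copies stay disjoint. The first $\lfloor m^3\theta\rfloor$ copies have positions at mutual distances at least $\Lambda$. All the others, except at most one, lie in a ball of radius $Cm$. The capacity is monotone, subadditive, and asymptotically additive for sets which move away from each other. For $\Lambda$ large, we get
\[
(m^3\theta-2)\,\Capa(\cO)\le\Capa(\cT(\theta))\le(m^3\theta+1)\,\Capa(\cO)+Cm.
\]
It suffices to take $m$ large, and then $\Lambda$ large.
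\end{proof}

Let $U\subset\Om$ be a nonempty bounded open set and let $A>0$. Consider potentials $(V_\tau)_{\tau\in\sB}$ such that
\begin{equation}\label{Adm}
0\le V_\tau\le A,\qquad V_\tau=0\mbox{ outside }U,\qquad \tau\mapsto V_\tau\mbox{ is continuous in }\mL^1.
\end{equation}
For given $\delta$ and $\eps$, define $\mathfrak h$ by $A\mathfrak h^3=4\pi m^3\Capa(\cO)\,\eps$. Consider the cubes $Q$ of the grid of mesh $\mathfrak h$ whose closure lies in $U$. Let $x_Q$ be the centre of $Q$ and $\theta_Q$ the mean value of $V_\tau/A$ on $Q$. We set
\[
\Om^\eps(\tau):=\Om\setminus\bigcup_Q\big(x_Q+\eps\cT(\theta_Q)\big).
\]
For small $\eps$ we have $\eps\ll\mathfrak h$. The set removed is then a swarm of at most $C/\eps$ flies of size $\eps$, contained in $U$. The following homogenization result is proved in \S\ref{AppHom}.

\begin{lemma}\label{LemHom}
Let $\eps_n\to0$ and $\tau_n\to\tau$. There are a subsequence and a potential $\tilde V$, vanishing outside $U$ and satisfying $\|\tilde V-V_\tau\|_{\mL^\infty}\le A\delta$, with the following property. If $\tilde V$ is regular, then $\Om^{\eps_n}(\tau_n)$ is regular for large $n$ and its matrix $K$ tends to $K[\tilde V]$.
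\end{lemma}

\begin{proposition}\label{PropSwarm}
Assume that \eqref{Adm} holds, that each $V_\tau$ is regular, and that $|K[V_\tau]-\tau|<r$ for all $\tau\in\sB$. Then for every sufficiently small $\eps$, there is $\tau\in\sB$ such that $\Om^\eps(\tau)$ is regular and has the matrix $K_\star$.
\end{proposition}
\begin{proof}
The map $\tau\mapsto V_\tau$ is continuous in $\mL^{3/2}$. By the Sobolev inequality, the associated forms are continuous in norm. Since $\sB$ is compact, we can fix $\delta$ such that, for all $\tau$, every $\tilde V$ as in Lemma \ref{LemHom} is regular and satisfies $|K[\tilde V]-\tau|<r$. Arguing by contradiction with this lemma, we find that for small $\eps$ all the $\Om^\eps(\tau)$ are regular and that their matrices satisfy $|K^\eps(\tau)-\tau|<r$.

For fixed $\eps$, the map $K^\eps$ is continuous. Indeed, a small displacement of the flies is induced by a diffeomorphism close to the identity in $\mathscr C^1$, which changes the form little in norm. Thus $\tau\mapsto K_\star+\tau-K^\eps(\tau)$ maps $\sB$ continuously into itself. By Brouwer's theorem it has a fixed point, at which $K^\eps(\tau)=K_\star$.
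\end{proof}

\section{Prescribing the scattering matrix}\label{SecAny}

We call \emph{box} a set $C=\om'\times(z_0;z_0+h)$, where $\om'$ is a connected Lipschitz polygon whose first Dirichlet eigenvalue satisfies
\begin{equation}\label{Box}
\lambda:=\lambda_1(\om')+4\pi^2/h^2<k^2.
\end{equation}
In this section, $\Om$ is a connected waveguide and the bounded open set $U\subset\Om$ contains $2J$ disjoint boxes $C_1,\dots,C_{2J}$. After shrinking them slightly, we can assume that their closures are disjoint and lie in $U$. We can also assume that $\lambda$ is a simple Dirichlet eigenvalue of the corresponding box, since this excludes only a discrete set of values of $h$.

Set $\Sigma:=\cup_m\partial C_m$ and $\Om^e:=\Om\setminus\cup_m\overline{C_m}$. Each $\partial C_m$ is a connected Lipschitz surface, so $\Om^e$ and $\Om^e_\ell$ are connected. We will turn the boxes into resonators with almost opaque walls.

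\subsection{Choice of the resonant mode}

A wall made of a nonnegative potential transmits a mode without changing its sign. To keep enough freedom, we give the mode a sign pattern that no exterior field can share.

\begin{lemma}\label{LemMode}
Let $C$ be one of the boxes. There are a potential $V_C\in\mathscr C^\infty(\overline C)$ with $\min V_C>0$ and an open disc $D$, compactly contained in a face of $C$, with the following properties.
\begin{itemize}
\item[i)] The kernel of $-\Delta+V_C-k^2$ in $\mH^1_0(C)$ is spanned by one function $\psi$, with $\|\psi\|_{\mL^2(C)}=1$. Near $D$ we have $\psi=s\chi$, where $s$ is the inner normal coordinate and $\chi$ is smooth.
\item[ii)] If $\phi$ is real analytic on $D$ and $\phi\chi\ge0$ on $D$, then $\phi=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\psi_0$ be the product of the first eigenfunction of $\om'$ and of $\sin(2\pi(z-z_0)/h)$. Take a point $x_0$ inside a lateral face, at height $z_0+h/2$. Use Cartesian coordinates $(s,\xi_1,\xi_2)$ centred at $x_0$, with $\xi_2$ along the $z$ axis. By odd reflection and Hopf's lemma, $\psi_0=s\,\xi_2\,e$ near $x_0$, where $e$ is smooth, even in $s$ and does not vanish. We have
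\[
(\Delta+\lambda)(s\chi)=s\,\sL\chi\qquad\mbox{with}\qquad\sL:=\Delta+2s^{-1}\partial_s+\lambda,
\]
and $\sL$ preserves the class of smooth functions which are even in $s$.

Let $\vartheta$ be such a function, supported in a small neighbourhood of $x_0$ and equal to $\exp(-1/\xi_1^2)$ near $x_0$. For small $\delta>0$, set
\[
\chi_1:=(\xi_2-\delta\vartheta)\,e,\qquad B:=\frac{\sL\chi_1}{2|\nabla\chi_1|^2},\qquad\chi:=\chi_1-B\chi_1^2.
\]
Since $\sL(\xi_2e)=0$ and $\nabla(\xi_2e)\ne0$ near $x_0$, the function $B$ is smooth, even in $s$, supported in the support of $\vartheta$, and of order $\delta$ with all its derivatives. In the expansion of $\sL(B\chi_1^2)$, the only term without a factor $\chi_1$ is $2B|\nabla\chi_1|^2=\sL\chi_1$. Therefore $\sL\chi=W\chi$, where $W$ is smooth, supported near $x_0$ and of order $\delta$.

Define $\psi:=s\chi$ near $x_0$, $\psi:=\psi_0$ elsewhere, and $V_C:=k^2-\lambda+W$. Then $(-\Delta+V_C-k^2)\psi=0$. For small $\delta$, $V_C$ is positive and the eigenvalue remains simple. After normalization, this gives i).

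Let $D$ be a small disc centred at $x_0$. On $D$, $\chi$ changes sign across the curve $\xi_2=\delta\exp(-1/\xi_1^2)$. A function $\phi$ as in ii) therefore vanishes on this curve. If $\phi\ne0$, write $\phi=\xi_2^n\phi_1$ with $\phi_1$ analytic and $\phi_1(\cdot,0)\not\equiv0$. Then $\phi_1$ vanishes on the curve too, so that $\phi_1(\xi_1,0)=O(\exp(-1/\xi_1^2))$. This contradicts analyticity.
\end{proof}

We add an index $m$ to the objects associated with $C_m$, and we introduce the convex cones
\[
\mathcal F_m:=\{f\in\mathscr C_0^\infty(D_m\cap\{\chi_m\ne0\})\,|\,f\chi_m\ge0\}.
\]
Their elements are extended by zero to $\Sigma$.

\subsection{The limit problem}

Choose a small ball $G$ whose closure lies in $U\cap\Om^e$, and a number $\rho>0$. Let $b$ be the form $a$, with the integral restricted to $\Om^e_\ell$, plus $\rho\int_Guv\,dx$.

By unique continuation, $\int_Gu^2\,dx$ is positive definite on the kernel of $a$ in $\cH(\Om^e)$. First order perturbation theory then shows that $b$ is regular on $\cH(\Om^e)$ for all small $\rho>0$. Call $K_0$ its matrix. If $u_g$ solves \eqref{PbVar}, then $g\cdot(\partial_\rho K_0)g=-\int_Gu_g^2\,dx<0$ for $g\ne0$. Hence we can fix $\rho$ such that $K_\star-K_0$ is invertible. By Sylvester's law and the implicit function theorem, for $r$ small we can write
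\begin{equation}\label{RankOne}
\tau-K_0=\sum_{m=1}^{2J}e_m\,g_m(\tau)g_m(\tau)^\top,\qquad\tau\in\sB,
\end{equation}
with fixed signs $e_m=\pm1$ and continuous nonzero vectors $g_m(\tau)\in\R^{2J}$.

For $f\in\mH^{1/2}(\Sigma)$, consider the restrictions to $\Om^e_\ell$ of the elements of $\cH(\Om)$ whose trace on $\Sigma$ is $f$. Exactly one of them is $b$-orthogonal to $\cH(\Om^e)$. We denote it by $\cE f$.

\begin{lemma}\label{LemData}
For $r$ small enough, there are $f_m=f_m(\tau)\in\mathcal F_m$, $\tau\in\sB$, such that
\[
\gamma\cE f_m=g_m(\tau)\qquad\mbox{and}\qquad b(\cE f_n,\cE f_m)=0\quad\mbox{for }n\ne m.
\]
Each $f_m$ is a combination of finitely many fixed elements of $\mathcal F_m$, with positive coefficients which are continuous in $\tau$.
\end{lemma}
\begin{proof}
Assume that $f_1,\dots,f_{m-1}$ have been constructed, and define the linear map
\[
\Theta_\tau f:=\big(\gamma\cE f,\ (b(\cE f_n(\tau),\cE f))_{n<m}\big)\in\R^{2J+m-1}.
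\]
We claim that $\Theta_{K_\star}(\mathcal F_m)$ is the whole space. If not, this convex cone lies in a half-space. There is then $(g,\zeta)\ne0$ such that, at $\tau=K_\star$,
\begin{equation}\label{Half}
g\cdot\gamma\cE f+\sum_{n<m}\zeta_n\,b(\cE f_n,\cE f)\ge0\qquad\mbox{for all }f\in\mathcal F_m.
\end{equation}
Set $w:=\sum_{n<m}\zeta_n\cE f_n-u_g$. This function vanishes on $\partial C_m$ and solves the Helmholtz equation nearby. By odd reflection, $\partial_sw$ is analytic on $D_m$. The linear form $v\mapsto b(w,v)+g\cdot\gamma v$ vanishes on $\cH(\Om^e)$, so it depends only on the trace of $v$ on $\Sigma$. By Green's formula, its value at $\cE f$ is $\int_{D_m}f\,\partial_sw$. Since $b(u_g,\cE f)=0$, this value is also the left-hand side of \eqref{Half}. Thus $\chi_m\partial_sw\ge0$ on $D_m$, and Lemma \ref{LemMode} gives $\partial_sw=0$ on $D_m$.

By unique continuation, $w=0$ in $\Om^e_\ell$. Taking the trace on $\partial C_n$ gives $\zeta_nf_n=0$. As $g_n\ne0$, we have $f_n\ne0$, whence $\zeta=0$. Then $u_g=0$, so $g=0$. This contradiction proves the claim.

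Choose finitely many elements of $\mathcal F_m$ whose images generate $\R^{2J+m-1}$ as a cone. Every vector, in particular $(g_m(K_\star),0)$, is a combination of these images with strictly positive coefficients. The linear system $\Theta_\tau f=(g_m(\tau),0)$ for the coefficients is onto and depends continuously on $\tau$. So it has a continuous positive solution near $K_\star$.
\end{proof}

Consider the space $\mathrm Y_\tau$ of the functions $v=v_0+\sum_m\alpha_m(v)\,\cE f_m$ with $v_0\in\cH(\Om^e)$ and $\alpha_m(v)\in\R$. On this space, define
\[
b_\tau(u,v):=b(u,v)+\sum_md_m\,\alpha_m(u)\alpha_m(v),\qquad d_m:=e_m-b(\cE f_m,\cE f_m).
\]
By Lemma \ref{LemData}, $b_\tau(u,v)=b(u_0,v_0)+\sum_me_m\alpha_m(u)\alpha_m(v)$. This form is regular, and the solution of \eqref{PbVar} is $u_g+\sum_me_m(g_m\cdot g)\,\cE f_m$. From \eqref{RankOne}, we obtain
\begin{equation}\label{Exact}
K[b_\tau]=\tau\qquad\mbox{for all }\tau\in\sB.
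\end{equation}

\subsection{Construction of the potentials}

We now approximate $b_\tau$ using nonnegative potentials. We work in one box and omit the index $m$. Let $\vartheta_0(s)$ be a cut-off function equal to one near $s=0$, and set
\[
F(s,\xi):=\vartheta_0(s)\Big(f-\frac{s^2}{2}\big(\Delta_\xi+k^2-V_C(0,\xi)\big)f\Big),\qquad\Psi:=\eta^{-1}\psi+F,
\]
where $\eta>0$ is small. On $D$ we have $F=f$ and $\partial_sF=0$. Moreover $(\Delta+k^2-V_C)F=O(s)$. The support of $f$ does not depend on $\tau$, and we choose the support of $\vartheta_0$ so small that $\chi$ does not vanish on $\mathrm{supp}\,\vartheta_0\times\mathrm{supp}\,f$. Since $f$ has the sign of $\chi$, on this set we have, for $s\ge0$,
\[
|\Psi|\ge cs/\eta-Cs^2\ge cs/(2\eta).
\]
Therefore the function $W^\eta:=(\Delta+k^2-V_C)F/\Psi$, extended by zero, is $O(\eta)$ in $\mL^\infty(C)$, uniformly in $\tau$. Define
\[
V^\eta_\tau:=V_C+W^\eta+\eta^2d\ \mbox{ in }C,\qquad
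\sigma^\eta_\tau:=\begin{cases}\chi/(\eta f)&\mbox{where }f\ne0,\\+\infty&\mbox{elsewhere on }\partial C.\end{cases}
\]
We do this in each box, and we set $V^\eta_\tau:=\rho\mathbf 1_G$ outside the boxes. For small $\eta$, we have $V^\eta_\tau\ge0$ and $\sigma^\eta_\tau\ge c/\eta$.

The point of these definitions is that $\Psi$ is an exact mode of the cavity with a leaking wall. Indeed, $(-\Delta+V_C+W^\eta-k^2)\Psi=0$ in $C$, $\Psi=f$ on $\partial C$, and $\partial_s\Psi=\sigma^\eta_\tau\Psi$ where $f\ne0$. Thus the form
\[
c^\eta(u,v):=\int_C\nabla u\cdot\nabla v+(V_C+W^\eta-k^2)uv\,dx+\int_{\partial C}\sigma^\eta_\tau uv
\]
is finite at $u=v=\Psi$ and satisfies
\begin{equation}\label{Null}
c^\eta(\Psi,v)=0\qquad\mbox{for all }v\in\mH^1(C)\mbox{ such that }\int_{\partial C}\sigma^\eta_\tau v^2<\infty.
\end{equation}
From \eqref{Exact} and \eqref{Null}, we derive the next lemma in \S\ref{AppRes}.

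\begin{lemma}\label{LemRes}
The following statements hold uniformly in $\tau\in\sB$.
\begin{itemize}
\item[i)] The pair $(V^\eta_\tau,\sigma^\eta_\tau)$ is regular for small $\eta$, and $K[V^\eta_\tau,\sigma^\eta_\tau]\to\tau$ as $\eta\to0$.
\item[ii)] For fixed small $\eta$, the pair $(V^\eta_\tau,\min(\sigma^\eta_\tau,n))$ is regular for large $n$, and its matrix tends to $K[V^\eta_\tau,\sigma^\eta_\tau]$ as $n\to\infty$.
\end{itemize}
\end{lemma}

Fix $\eta$, then $n$, such that the matrix in ii) is within $r/2$ of $\tau$. It remains to remove the surface potential. A bounded density $\sigma(\xi)$ on a flat face can be replaced by the potential $\delta^{-1}\sigma(\xi)\mathbf 1_{\{0<s<\delta\}}$. Indeed, we have
\begin{equation}\label{Thick}
\|v(s,\cdot)-v(0,\cdot)\|_{\mL^2}\le s^{1/2}\|v\|_{\mH^1},
\end{equation}
so this operation changes the form by $O(\delta^{1/2})$ in norm. Doing this on every face with $\delta$ small, we get regular potentials $V_\tau$ which satisfy \eqref{Adm} and $|K[V_\tau]-\tau|<r$. Proposition \ref{PropSwarm} now gives our first main result.

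\begin{proposition}\label{PropAny}
Let $\lambda_J<k^2<\lambda_{J+1}$, let $\Om$ be a connected waveguide, and let $U\subset\Om$ be a bounded open set containing $2J$ disjoint boxes. Let $\Sm_\star$ be any unitary symmetric $2J\times2J$ matrix. There are $\eps_0,C>0$ such that, for every $\eps\in(0;\eps_0]$, one can find a swarm $\cD\subset U$ of at most $C/\eps$ flies, all of size $\eps$, for which the scattering matrix of $\Om\setminus\cD$ is exactly $\Sm_\star$. Moreover, $\Om\setminus\cD$ has no trapped mode at the wavenumber $k$.
\end{proposition}

\begin{remark}
A suitable $U$ always exists. Since $k^2>\lambda_1$, there is a polygon $\om'\subset\om$ with $\lambda_1(\om')<k^2$, so any sufficiently long straight portion of $\Om$ contains $2J$ boxes. With $\Sm_\star=\Sm^0$, the swarm is perfectly invisible if $\Om=\Om^0$, and otherwise it cloaks the defect exactly. It can stay on one side of the defect, as far from it as we wish. Other choices of $\Sm_\star$ give exact mode converters and perfect mirrors.
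\end{remark}

\section{Minimal length of an invisible obstacle}\label{SecLength}

In this section, an \emph{obstacle} is any compact set $\cD\subset\overline{\Om^0}$ with nonempty interior. It is perfectly invisible if the scattering matrix of $\Om^0\setminus\cD$ is $\Sm^0$.

\subsection{A spectral obstruction}

Define $\cQ(u,v):=\int_{\Om^0}\nabla u\cdot\nabla v-k^2uv\,dx$ and $v_j(z):=\int_\om v(y,z)\varphi_j\,dy$. On the space
\[
\mX:=\{v\in\mH^1_0(\Om^0)\,|\,v_j(z)=0\mbox{ for }|z|\ge L,\ j\le J\},
\]
we have
\begin{equation}\label{Diag}
\cQ(v,v)=\sum_{j\le J}\int_{-L}^L|v_j'|^2-\beta_j^2v_j^2\,dz+\sum_{j>J}\int_\R|v_j'|^2+\beta_j^2v_j^2\,dz.
\end{equation}
Let $\cD\subset\overline{\cR_L}$ be perfectly invisible. For each real valued combination $u_i$ of the $w_j^\pm$, there is a real solution $u$ of \eqref{Pb} such that $u_s:=u-u_i$ belongs to $\mX$. Recall that $u=0$ on $\cD$. We choose $u$ linearly in $u_i$. There holds
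\begin{equation}\label{Iso}
\cQ(u_s,u_s)=0.
\end{equation}
For $J=1$, this is the identity of \cite[Lem.~6.1]{ChNa}. To check it in general, take $\zeta\in\mathscr C_0^\infty(\R)$, a function of $z$ equal to one near $[-L;L]$. The equation for $u_i$ gives $\cQ(u_i,u_s)=\cQ(u_i,\zeta u)=0$. The equation for $u$ gives $\cQ(u,\zeta u)=0$. Hence $\cQ(u_s,\zeta u)=0$. Since $u_s$ solves the Helmholtz equation for $|z|>L$ and decays exponentially, we also have $\cQ(u_s,(1-\zeta)u)=0$. Then \eqref{Iso} follows from $u_s=\zeta u+(1-\zeta)u-u_i$.

We improve on \cite{ChNa} by using \eqref{Iso} for all the incident fields at the same time.

\begin{proposition}\label{PropObs}
If $\overline{\cR_L}$ contains a perfectly invisible obstacle, then the Dirichlet Laplacian in $\cR_L$ has at least $2J$ eigenvalues strictly smaller than $k^2$. In particular, $k^2>\lambda_1+\pi^2/L^2$.
\end{proposition}
\begin{proof}
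The eigenfunctions concerned are the $\varphi_j(y)\sin(n\pi(z+L)/(2L))$ with $j\le J$, $n\ge1$ and $n\pi<2L\beta_j$. Assume that there are fewer than $2J$ of them. The fields $u_i$ form a real space of dimension $2J$. So there is $u_i\ne0$ such that $u_s$ is orthogonal to all these eigenfunctions in $\mL^2(\cR_L)$.

By \eqref{Diag} and \eqref{Iso}, in $\cR_L$ the function $u_s$ is then a combination, possibly zero, of the eigenfunctions with $n\pi=2L\beta_j$. Thus $u=u_i+u_s$ is analytic in $\cR_L$. It vanishes on the interior of $\cD$, hence in the whole of $\cR_L$. Consequently $u\mathbf 1_{\{z<0\}}$ is also a solution of \eqref{Pb}. Its propagating part is $u_i$ at $-\infty$ and zero at $+\infty$, which contradicts $\Sm=\Sm^0$.

Finally, if $\beta_1L\le\pi$, only $n=1$ can occur, and there are at most $J$ eigenvalues below $k^2$.
\end{proof}

\subsection{One propagating mode}

\begin{proposition}\label{PropSharp}
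Let $\lambda_1<k^2<\lambda_2$. There is an obstacle $\cD\subset\overline{\cR_L}$ such that $T=1$ if and only if
\[
k^2>\lambda_1+\pi^2/L^2.
\]
In that case, for every sufficiently small $\eps$, one can take for $\cD$ a swarm of at most $C/\eps$ flies of size $\eps$.
\end{proposition}
\begin{proof}
The condition is necessary by Proposition \ref{PropObs}. Assume that it holds, and write $\beta=\beta_1$. Choose $h<2L$ such that $2\pi<\beta h<3\pi$. Put the constant potential $\beta^2-\alpha^2$ in $\om\times(-h/2;h/2)$, where $0<\alpha<\pi/h$, and constant surface potentials $\sigma_\pm>0$ on $\om\times\{\pm h/2\}$. These potentials are nonnegative and do not couple the modes. There is no trapped mode: the energy is positive for the modes $j\ge2$, and the first mode solves an ordinary differential equation.

Let $\mathcal M$ be the matrix which maps the Cauchy data $(v_1,v_1')$ on the left of this layer to those on its right. It has determinant one, and
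\[
\mathcal M_{12}=\frac{\sin\alpha h}{\alpha},\qquad
\mathcal M_{11}=\cos\alpha h+\sigma_-\frac{\sin\alpha h}{\alpha},\qquad
\mathcal M_{22}=\cos\alpha h+\sigma_+\frac{\sin\alpha h}{\alpha}.
\]
The function $x\mapsto x^{-1}\sin x$ decreases from $1$ to $0$ on $(0;\pi)$, and $0<(\beta h)^{-1}\sin\beta h<1/(2\pi)$. So there is $\alpha$ with $\pi/2<\alpha h<\pi$ such that $\mathcal M_{12}=\beta^{-1}\sin\beta h$. As $\alpha<\beta$, we have $0<\sin\alpha h<\sin\beta h$, and therefore $\cos\alpha h<-|\cos\beta h|$. Hence the numbers
\[
\sigma_\pm:=\alpha\,(\cos\beta h-\cos\alpha h)/\sin\alpha h
\]
are positive. With this choice, $\mathcal M_{11}=\mathcal M_{22}=\cos\beta h$. Thus $\mathcal M$ is the same as without potential, and $\Sm=\Sm^0$.

Take $\Sm_\star=\Sm^0$. Near the above values of $(\alpha,\sigma_-,\sigma_+)$, the form is regular and $K$ is continuous. Moreover, $K$ determines $\Sm$, hence $\mathcal M$, hence the three parameters. The symmetric $2\times2$ matrices form a space of dimension three. By invariance of domain, the map $(\alpha,\sigma_-,\sigma_+)\mapsto K$ has a continuous inverse on some ball $\sB$. We thicken the two surface potentials using \eqref{Thick} and apply Proposition \ref{PropSwarm} with $U=\cR_L$.
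\end{proof}

\subsection{Several propagating modes}

Let $L_\star(k)$ be the infimum of the $L$ such that $\overline{\cR_L}$ contains a perfectly invisible obstacle. The number $kL_\star/\pi$ is the minimal length $2L_\star$ measured in wavelengths.

\begin{proposition}\label{PropOrder}
There is a constant $C_\om$, depending only on $\om$, such that
\[
\pi/\beta_1\le L_\star(k)\le C_\om/\beta_1
\]
whenever $k^2>\lambda_1$ is not one of the $\lambda_j$. Moreover,
\[
\frac{\sqrt{14}}{2}\le\liminf_{k\to\infty}\frac{kL_\star(k)}{\pi}\le\limsup_{k\to\infty}\frac{kL_\star(k)}{\pi}\le\frac{5}{\sqrt{1-\pi/5}}.
\]
\end{proposition}
\begin{proof}
The bound $L_\star\ge\pi/\beta_1$ is contained in Proposition \ref{PropObs}. By Weyl's law, $J\sim|\om|k^2/(4\pi)$. For fixed $\varkappa=2kL/\pi$, the same law shows that the number of eigenvalues of $\cR_L$ below $k^2$ is
\[
J\Big(\sum_{n\ge1}\max(0,1-n^2/\varkappa^2)+o(1)\Big).
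\]
The sum is smaller than $2$ when $\varkappa<\sqrt{14}$. This gives the bound for the lower limit.

Next, fix a small $\delta>0$. The section $\om$ contains $(1+o(1))|\om|k^2/(10\pi(1-\delta))$ disjoint squares of area $10\pi(1-\delta)/k^2$. Five layers of prisms built on these squares contain more than $2J$ prisms when $k$ is large. By \eqref{Box}, these prisms are boxes as soon as
\[
kh>2\pi\Big(1-\frac{\pi}{5(1-\delta)}\Big)^{-1/2}.
\]
Proposition \ref{PropAny} gives $2L_\star\le5h$. Letting $\delta\to0$, we get the bound for the upper limit.

Thus $\beta_1L_\star$ is bounded for $k\ge k_0$, for some $k_0$. For $k^2<\lambda_2$, it is equal to $\pi$ by Proposition \ref{PropSharp}. For $\lambda_2<k^2<k_0^2$, fix $\om'\subset\om$ and $h$ such that $\lambda_1(\om')+4\pi^2/h^2<\lambda_2$. Stacking $2J$ such boxes gives $L_\star\le Jh$, which is bounded in this range.
\end{proof}

\section{Number of flies}\label{SecNumber}

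\subsection{Perfect invisibility}

The order $1/\eps$ in Propositions \ref{PropAny} and \ref{PropSharp} cannot be improved.

\begin{proposition}
For given $k$ and $L$, there is $c>0$ such that every perfectly invisible swarm of $N$ flies of size $\eps$ contained in $\cR_L$ satisfies $N\ge c/\eps$.
\end{proposition}
\begin{proof}
Assume that $N\eps\to0$ along a sequence of such swarms. For $u_i\ne0$, the field $u_s$ does not vanish identically on the flies, so we can impose $\|u_s\|_{\mL^2(\cR_L)}=1$. By \eqref{Diag} and \eqref{Iso}, $u_s$ is bounded in $\mH^1_0(\Om^0)$. A subsequence converges weakly to some $v\ne0$.

There are cut-off functions $\zeta$, equal to one near the flies, with $\|\zeta\|^2_{\mH^1}\le CN\eps$. For $\phi\in\mathscr C_0^\infty(\Om^0)$, we have $\cQ(u_s,(1-\zeta)\phi)=0$. In the limit, $\cQ(v,\phi)=0$. This is impossible because $\Om^0$ has no trapped mode.
\end{proof}

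\subsection{Invisibility in reflection}

Set $P:=J(J+1)/2$, $w:=(w_1^+,\dots,w_J^+)^\top$ and $\Phi(x):=w(x)w(x)^\top$. The complex symmetric $J\times J$ matrices form a space of real dimension $2P$. Let $\sV$ be the real span of $\Phi(\Om^0)$ and $\Pi$ the orthogonal projection onto $\sV^\perp$. Denote by $d_1$, $d_2$ the real dimensions of $\sV$, $\sV^\perp$. As a function of $z$, $\Phi$ is a trigonometric polynomial with the positive frequencies $\beta_j+\beta_{j'}$. Hence $\sV$ is the complex span of its coefficients. In particular, $d_2=0$ if these sums are distinct for $j\le j'$.

\step \emph{Expansion of $R$.} Let $\mathcal G$ be the outgoing Green's function of $\Om^0$. It is symmetric, and $\mathcal G(x,x')-e^{ik|x-x'|}/(4\pi|x-x'|)$ is analytic. Moreover,
\begin{equation}\label{Green}
\mathcal G(x,x')=i\,\overline{w(x)}^{\top}w(x')+O(e^{-\beta_{J+1}(z'-z)})\qquad\mbox{as }z'-z\to+\infty.
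\end{equation}
Consider obstacles $M_n+\eps\cO_n$, $n=1,\dots,N$, at fixed distinct points of $\Om^0$. Each $\cO_n$ is either a dilate of $\overline\cO$, with ratio in a compact subset of $(0;\infty)$, or a team $\cT(\theta)$. Set $\rho_n:=4\pi\Capa(\cO_n)$. We seek the scattered fields as single layer potentials with kernel $\mathcal G$. In the variables $x=M_n+\eps\xi$, the boundary operator multiplied by $\eps$ reads
\[
\mathcal S^\eps=\mathcal S_0+\eps\mathcal S_1+O(\eps^2):\ \prod_n\mH^{-1/2}(\partial\cO_n)\to\prod_n\mH^{1/2}(\partial\cO_n).
\]
The operator $\mathcal S_0$ is block diagonal. Its blocks are the single layer operators of the Laplacian, which are symmetric isomorphisms \cite[Chap.~8]{McLe}, and $\langle\mathcal S_0^{-1}1,1\rangle_{\partial\cO_n}=\rho_n$. The blocks of $\mathcal S_1$ have constant kernels $\mathcal G_{nn'}$, equal to $\mathcal G(M_n,M_{n'})$ for $n\ne n'$. By \eqref{Green}, $iR_{jj'}=\eps\langle(\mathcal S^\eps)^{-1}w_j^+,w_{j'}^+\rangle$. Taylor's formula and the Neumann series give
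\[
iR=\eps\sum_n\rho_n\Phi(M_n)+\eps^2\Big(\sum_n\vec p_n\cdot\nabla\Phi(M_n)-\sum_{n,n'}\rho_n\rho_{n'}\mathcal G_{nn'}w(M_n)w(M_{n'})^\top\Big)+O(\eps^3),
\]
where $\vec p_n:=\langle\mathcal S_0^{-1}1,\xi\rangle_{\partial\cO_n}$. By compactness, the remainder is uniform in the ratios and in $\theta$. The terms containing $\vec p_n$ and those with $n=n'$ belong to $\sV$. Therefore
\begin{equation}\label{Graded}
\big(i\eps^{-1}(\Id-\Pi)R,\ -i\eps^{-2}\Pi R\big)=(F_1(\rho),F_2(\rho))+O(\eps),
\end{equation}
with
\[
F_1(\rho):=\sum_n\rho_n\Phi(M_n),\qquad
F_2(\rho):=\Pi\sum_{n\ne n'}\rho_n\rho_{n'}\mathcal G(M_n,M_{n'})\,w(M_n)w(M_{n'})^\top.
\]
We want points $M_n$ for which $(F_1,F_2)$ vanishes at some positive weights $\rho_n$, with a differential which is onto $\sV\times\sV^\perp$. We use the following fact twice.

\begin{lemma}\label{LemCara}
Let $\Gamma$ be a real analytic map from a connected open subset of a Euclidean space to $\R^d$, $d\ge1$. Assume that no nonzero linear form is nonnegative on its range. Then there are $d+1$ distinct points whose images have a vanishing combination with positive coefficients, any $d$ of these images being linearly independent.
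\end{lemma}
\begin{proof}
The origin is interior to the convex hull of finitely many values of $\Gamma$. This remains true if the points are moved slightly. By analyticity, we can thus assume that the points are distinct and that any $d$ of the values are independent. By Carath\'eodory's theorem, $0$ is a convex combination of $d+1$ of them. By independence, no coefficient vanishes.
\end{proof}

\step \emph{First order.} A nonnegative trigonometric polynomial without constant term is zero. So Lemma \ref{LemCara} applies to $\Phi:\Om^0\to\sV$. It gives points $M_1,\dots,M_{d_1+1}$ and positive weights such that $F_1=0$, the linear map $F_1$ being onto. If $d_2=0$, this is the desired configuration, and $N=2P+1$.

\step \emph{Second order.} Assume that $d_2>0$, and normalize the weights so that $\rho_1=2$. Replace $M_1$ by two distinct points $x,x'$ of weight one, in a small ball centred at $M_1$. The equation $F_1=0$ determines the other $d_1$ weights. They are positive and analytic in $(x,x')$, including at $x=x'$. Translate this cluster of $d_1+2$ points by $\varsigma\in\R$ along the axis, which preserves $F_1=0$. Call $\Gamma(x,x',\varsigma)\in\sV^\perp$ the value of $F_2$.

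Let us check that Lemma \ref{LemCara} applies to $\Gamma$. A real linear form on $\sV^\perp$, extended by zero on $\sV$, is given by $Y\mapsto\mathrm{Re}\,\mathrm{tr}(BY)$ with $B$ complex symmetric. Suppose that it is nonnegative on the range of $\Gamma$. As $\Gamma$ is a trigonometric polynomial in $\varsigma$ without constant term, the form vanishes on this range. At $\varsigma=0$, the only singular term of $\Gamma$ comes from $\mathcal G(x,x')$. We deduce that, for fixed $x'$, the function
\[
x\mapsto\frac{\phi(x)}{|x-x'|},\qquad\mbox{where }\phi(x):=\mathrm{Re}\,\big(w(x)^\top Bw(x')\big),
\]
extends analytically to $x=x'$. If $\phi\ne0$, comparing the Taylor terms of lowest degree shows that $|x-x'|$ is a quotient of polynomials, which is false. Hence $\phi=0$ for every $x'$. The values of $w$ on a ball span $\Cplx^J$ over $\R$, so $B=0$.

We obtain $d_2+1$ clusters whose values $\Gamma_m$ span $\sV^\perp$ and satisfy $\sum_m\kappa_m^2\Gamma_m=0$ for some $\kappa_m>0$. Translate the $m$-th cluster further by $m\varsigma$. By Dirichlet's approximation theorem, we can let $\varsigma\to+\infty$ along a sequence such that $e^{i\beta_j\varsigma}\to1$ for all $j\le J$. Then the value of $F_2$ for the $m$-th cluster tends to $\Gamma_m$. By \eqref{Green}, the interaction between a cluster $I$ and a cluster $I'$ located on its right is, up to $o(1)$, the sum of the matrix
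\[
i\Big(\sum_{n\in I}\rho_nw(M_n)\overline{w(M_n)}^\top\Big)\Big(\sum_{n'\in I'}\rho_{n'}\Phi(M_{n'})\Big)
\]
and of its transpose. This matrix is zero because $F_1=0$ for $I'$.

Now take the union of the clusters and multiply the weights of the $m$-th one by a variable $\kappa'_m$. Then $F_1=0$, and $F_2$ is a quadratic polynomial in $\kappa'$ which tends to $\sum_m(\kappa_m')^2\Gamma_m$. For large $\varsigma$, the implicit function theorem gives a zero near $\kappa$ at which the differential in $\kappa'$ is onto $\sV^\perp$. Since $F_1$ is onto $\sV$, we have the desired configuration. As $d_1+d_2=2P$, its number of points satisfies
\[
N=(d_1+2)(d_2+1)\le(P+1)(P+2).
\]

\step \emph{Exact cancellation.} On a small closed ball centred at $0$ in $\sV\times\sV^\perp$, there is a continuous map $\tau\mapsto\rho(\tau)$, with positive components, such that $(F_1,F_2)(\rho(\tau))=\tau$. Take for $\cO_n$ the dilate of $\overline\cO$ with capacity $\rho_n(\tau)/(4\pi)$. The left-hand side of \eqref{Graded} is continuous in $\tau$ and equal to $\tau+O(\eps)$. By Brouwer's theorem, it has a zero when $\eps$ is small, and there $R=0$.

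We can also fix $A>\max\rho_n$ and take $\cO_n=\cT(\rho_n(\tau)/A)$. By Lemma \ref{LemTeam}, the weights become $\mu(\rho_n(\tau)+O(\delta))$ with $\mu=4\pi m^3\Capa(\cO)/A$. After dividing the two components of \eqref{Graded} by $\mu$ and $\mu^2$, the same argument applies if first $\delta$, then $\eps$, is small. We have proved our third main result.

\begin{proposition}\label{PropFew}
Let $\lambda_J<k^2<\lambda_{J+1}$ and $P=J(J+1)/2$.
\begin{itemize}
\item[i)] There are $N\le(P+1)(P+2)$ points of $\Om^0$ and a constant $C$ such that, for every sufficiently small $\eps$, flies located at these points, with suitable sizes in $[\eps/C;C\eps]$, give $R=0$. If the numbers $\beta_j+\beta_{j'}$, $1\le j\le j'\le J$, are distinct, one can take $N=J^2+J+1$.
\item[ii)] There is an integer $N'$ such that, for every sufficiently small $\eps$, some swarm of $N'$ flies in $\Om^0$, all of size $\eps$, gives $R=0$.
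\end{itemize}
\end{proposition}

\begin{remark}
In \cite[\S7.2]{ChNa}, the ratios between the sizes of the flies tend to one. In i) they are only bounded. In ii) they are equal to one, but we give no explicit value for $N'$.
\end{remark}

\section{Conclusion}

Away from the thresholds, the scattering matrices of swarms of identical sound soft flies are exactly the unitary symmetric matrices. This remains true in the presence of any defect which does not disconnect the waveguide (Proposition \ref{PropAny}). The optimal bound asked for in \cite{ChNa} is given by Proposition \ref{PropSharp}. The questions raised there on multimodal reflection are answered by Proposition \ref{PropFew}. For $J\ge2$, we have determined the order of magnitude of $L_\star(k)$ but not its exact value, and we do not claim that the numbers of flies in Proposition \ref{PropFew} are minimal. Our constructions work at one wavenumber and rely on sharp resonances. It would be useful to estimate $\eps_0$ and the width of the frequency band in which the swarm remains nearly invisible.

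\section{Appendix: justification of the limits}

\subsection{A compactness argument}\label{AppComp}

The three limits are justified in the same way. Let $b_n$ be a sequence of forms, with norms $\mathcal N_n(v)\ge|\gamma v|$ on their spaces, and let $b_\infty$ be a regular form. Consider, along any subsequence, solutions $u_n$ of \eqref{PbVar} for $b_n$, with data $g_n\to g$ and with $\mathcal N_n(u_n)$ bounded. Assume that we can always extract a further subsequence such that
\begin{equation}\label{Comp}
\gamma u_n\to K[b_\infty]g,\qquad\mbox{and}\qquad\mathcal N_n(u_n)\to0\ \mbox{ if }g=0.
\end{equation}
Then $\mathcal N_n(u_n)=1$ and $g_n\to0$ are incompatible. So for large $n$, all solutions satisfy $\mathcal N_n(u_n)\le C|g_n|$. It follows that $b_n$ is regular and that $K[b_n]\to K[b_\infty]$. Uniformity in $\tau\in\sB$ is obtained by allowing sequences $\tau_n\to\tau$.

Unless otherwise stated, we take $\mathcal N_n(v)=\|v\|_{\mL^2(\Om_\ell)}+|\gamma v|$. By \eqref{Garding}, $u_n$ is then bounded in $\mH^1$. To get \eqref{Comp}, it suffices to show that its weak limit solves \eqref{PbVar} for $b_\infty$.

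\subsection{Proof of Lemma \ref{LemHom}}\label{AppHom}

We follow the method of oscillating test functions of \cite{CiMu}. Let $W_Q$ be the capacity potential of $x_Q+\eps\cT(\theta_Q)$ in $\R^3$, equal to one on this set. We have $0\le W_Q\le\min(1,C\eps/|x-x_Q|)$ and $\|\nabla W_Q\|^2_{\mL^2}\le C\eps$. Let $\zeta_Q$ be a fixed cut-off function rescaled to $Q$, equal to one for $|x-x_Q|\le\mathfrak h/4$. For $\eps=\eps_n$ and $\tau=\tau_n$, set
\[
\varpi_n:=1-\sum_Q\zeta_QW_Q,\qquad V_n:=\sum_Q\big(2\nabla\zeta_Q\cdot\nabla W_Q+W_Q\Delta\zeta_Q\big).
\]
Since $\eps/\mathfrak h^3$ is constant, $\varpi_n$ tends to $1$ weakly in $\mH^1$ and strongly in $\mL^2$, and $V_n$ is bounded in $\mL^\infty$. Moreover, $\varpi_n$ vanishes on the flies and $-\Delta\varpi_n=V_n$ outside them. Computing the flux of $W_Q$ gives
\[
\mathfrak h^{-3}\int_QV_n\,dx=4\pi\eps\,\mathfrak h^{-3}\,\Capa(\cT(\theta_Q)).
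\]
By Lemma \ref{LemTeam}, this differs from the mean of $V_{\tau_n}$ on $Q$ by at most $A\delta$. The cubes exhaust $U$. So a subsequence of $V_n$ converges weakly-$*$ to some $\tilde V$, which vanishes outside $U$ and satisfies $\|\tilde V-V_\tau\|_{\mL^\infty}\le A\delta$.

Let $u_n\rightharpoonup u$ be as in \S\ref{AppComp}. For $\phi\in\mathscr C_0^\infty(\Om)$, the function $\phi\varpi_n$ is an admissible test function. With integrals over $\Om_\ell$, we have
\[
\int\nabla u_n\cdot\nabla(\phi\varpi_n)=\int\varpi_n\nabla u_n\cdot\nabla\phi+\int V_nu_n\phi-\int u_n\nabla\phi\cdot\nabla\varpi_n.
\]
The right-hand side tends to $\int\nabla u\cdot\nabla\phi+\tilde Vu\phi$. The other terms of $a$ pass to the limit directly. Hence $u$ solves \eqref{PbVar} with the potential $\tilde V$, and \S\ref{AppComp} applies.\qed

\subsection{Proof of Lemma \ref{LemRes}}\label{AppRes}

\step \emph{Proof of i).} Let $\eta=\eta_n\to0$ and $\tau_n\to\tau$. We omit the index $n$. Since $\eta\Psi_m\to\psi_m$ in $\mL^2(C_m)$, we can decompose $u$ in each box in a unique way as
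\[
u=\alpha_m\Psi_m+u_m^\perp\qquad\mbox{with }\int_{C_m}u_m^\perp\psi_m\,dx=0.
\]
We use the norm
\[
\mathcal N(u):=\|u\|_{\mL^2(\Om^e_\ell)}+|\gamma u|+\sum_m\big(|\alpha_m|+\|u_m^\perp\|_{\mL^2(C_m)}\big).
\]
By \eqref{Null}, Problem \eqref{PbVar} reads
\begin{equation}\label{PbEta}
b(u,v)+\sum_m\Big(c_m^\eta(u_m^\perp,v)+d_m\int_{C_m}(\eta u)(\eta v)\,dx\Big)=g\cdot\gamma v.
\end{equation}
Assume that $\mathcal N(u)$ is bounded. Then $\eta u$ is bounded in $\mL^2(C_m)$. Take $v=u$ and use $c_m^\eta(u_m^\perp,u)=c_m^\eta(u_m^\perp,u_m^\perp)$. We find that
\[
\|u\|_{\mH^1(\Om^e_\ell)},\qquad\|u_m^\perp\|_{\mH^1(C_m)},\qquad\int_{\partial C_m}\sigma^\eta_\tau|u_m^\perp|^2
\]
are bounded. Extract a subsequence such that $u\rightharpoonup u^\infty$ in $\mH^1(\Om^e_\ell)$, $\alpha_m\to\alpha_m^\infty$, and $u_m^\perp$ converges weakly in $\mH^1(C_m)$.

As $\sigma^\eta_\tau\ge c/\eta$, the limit of $u_m^\perp$ belongs to $\mH^1_0(C_m)$. Testing \eqref{PbEta} with $v\in\mH^1_0(C_m)$ shows that it lies in the kernel of $-\Delta+V_{C_m}-k^2$. Being orthogonal to $\psi_m$, it is zero by Lemma \ref{LemMode}. Hence the trace of $u^\infty$ on $\partial C_m$ is $\alpha_m^\infty f_m(\tau)$. This means that $u^\infty\in\mathrm Y_\tau$ and $\alpha_m(u^\infty)=\alpha_m^\infty$.

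Now fix $v_0\in\cH(\Om^e)$ and $\alpha'\in\R^{2J}$. Test \eqref{PbEta} with the function equal to $v_0+\sum_m\alpha_m'\cE f_m(\tau_n)$ in $\Om^e_\ell$ and to $\alpha'_m\Psi_m$ in $C_m$. The terms $c_m^\eta$ vanish by \eqref{Null}, and the integral over $C_m$ tends to $\alpha_m^\infty\alpha_m'$. Thus $u^\infty$ solves \eqref{PbVar} for $b_\tau$. If $g=0$, then $u^\infty=0$ and $\alpha^\infty=0$, so that $\mathcal N(u)\to0$ by Rellich's theorem. This proves \eqref{Comp}, and i) follows from \eqref{Exact}.

\step \emph{Proof of ii).} Fix $\eta$ and let $\tau_n\to\tau$. Set $\sigma:=\sigma^\eta_\tau$ and $\sigma_n:=\min(\sigma^\eta_{\tau_n},n)$. By the last assertion of Lemma \ref{LemData}, we have $\sigma_n\le C\sigma$ and $\sigma_n\to\sigma$ pointwise. The volume potentials converge boundedly and pointwise.

Let $u_n\rightharpoonup u$ be as in \S\ref{AppComp}. We can assume that the traces converge almost everywhere on $\Sigma$. By \eqref{Garding}, $\sigma_n^{1/2}u_n$ is bounded in $\mL^2(\Sigma)$. Fatou's lemma gives $\int_\Sigma\sigma u^2<\infty$, and $\sigma_n^{1/2}u_n$ converges weakly to $\sigma^{1/2}u$ on $\{\sigma<\infty\}$. If $\int_\Sigma\sigma v^2<\infty$, then $v$ vanishes on $\{\sigma=\infty\}$, and $\sigma_n^{1/2}v\to\sigma^{1/2}v$ in $\mL^2(\Sigma)$ by dominated convergence. Therefore $\int_\Sigma\sigma_nu_nv\to\int_\Sigma\sigma uv$, and $u$ solves \eqref{PbVar} for the pair $(V^\eta_\tau,\sigma)$.\qed

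\end{document}
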